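\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Kleshchev multipartitions and column reflections]
{Kleshchev multipartitions and column reflections: a short proof of the Ariki--Mathas formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern, Li, Stanton, Xue and Yee gave a $q$-series proof of the Ariki--Mathas product formula for Kleshchev multipartitions when the Hecke parameter is $-1$. By a separate argument, they found two bivariate generating functions for Kleshchev bipartitions. We prove all of these results at once. If the multipartitions are read by columns, the length of each column ranges over an interval determined by its two neighbors. Reflecting these intervals makes one alternating sum cancel in pairs, and what remains is the bivariate generating function for any number of components. The only identity quoted in the proof of the product formulas is Jacobi's triple product.
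\end{abstract}

\maketitle

\section{Introduction}

Infinite products of Rogers--Ramanujan type often arise first in representation theory, and one then asks for a direct proof that they count the partitions in question. This paper concerns a family of such products attached to the Ariki--Koike algebras $\mathcal{H}_{\mathbb{C},v;Q_1,\ldots,Q_m}\big(G(m,1,n)\big)$ of \cite{AK,BM}.

Take $v=Q_1=\cdots=Q_a=-1$ and $Q_{a+1}=\cdots=Q_m=1$. The simple modules are then indexed by a set $\Lambda^{a,m}(n)$ of Kleshchev multipartitions. Mathas \cite{Mathas} described this set explicitly, and we recall his description in Section~\ref{sec:prel}. Ariki and Mathas \cite{AM} counted it by means of Ariki's categorification theorem \cite{Ariki} and the Weyl--Kac character formula. Chern, Li, Stanton, Xue and Yee \cite{CLSXY} recast the count as a multisum identity.

\begin{theorem}[{\cite{AM}; \cite[Theorems 1.1 and 5.2]{CLSXY}}]\label{thm:AM}
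For $m\ge 1$ and $0\le a\le m$,
\begin{align}
\sum_{n\ge 0}|\Lambda^{a,m}(n)|\,q^n
&=\sum_{N_1,\ldots,N_m\ge 0}\frac{q^{\sum_{i=1}^m\binom{N_i+1}{2}}}{(q;q)_{N_m}}
\prod_{i=1}^{m-1}\qbinom{N_{i+1}+\delta_{a,i}}{N_i}\label{eq:multisum}\\
&=\frac{(q^{a+1},q^{m+1-a},q^{m+2};q^{m+2})_\infty}{(q;q)_\infty(q;q^2)_\infty}.\label{eq:product}
\end{align}
\end{theorem}

The proof in \cite{CLSXY} uses a symmetry and a transformation of multisums to reduce the theorem to identities of Andrews \cite{Andrews10} and Kim and Yee \cite{KY}. Two shorter proofs have appeared since. Kanade and Lovejoy \cite{KL} pass one of Slater's Bailey pairs through the Bailey lemma, the Bailey lattice and a further lemma of Lovejoy. Dousse and Jang \cite{DJ} deduce the theorem from new Andrews--Gordon type identities with parity restrictions, which they prove by particle motion.

The second result of \cite{CLSXY} keeps track of the $2$-residue statistic $\omega$, which separates the blocks of the algebra \cite{LM}. Put
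\[
G_{a,m}(z):=\sum_{n\ge 0}\ \sum_{\pi\in\Lambda^{a,m}(n)}z^{\omega(\pi)}q^{n}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{CLSXY}}]\label{thm:two}
We have\footnote{Numbers in \cite{CLSXY} refer to the arXiv version of September 2022. We state this theorem as in (4.1) and (4.2) there, which is the form proved there. The version of \eqref{eq:22} in the introduction of that paper is misprinted.}
\begin{align}
G_{1,2}(z)&=(-zq,-q/z,-q^2;q^2)_\infty,\label{eq:12}\\
G_{2,2}(z)&=\tfrac12(-q,-z,-q^2/z;q^2)_\infty+\tfrac12(q,z,q^2/z;q^2)_\infty.\label{eq:22}
\end{align}
\end{theorem}

Its original proof evaluates triple sums with Heine's transformations. Related double sums are treated by Li, Seo, Stanton and Yee \cite{LSSY}, and finite analogues by Chern \cite{Chern}. The $2$-residue for general $m$ is studied in connection with string functions by Stanton, Xue and Yee \cite{SXY}.

We shall see that the problem is easier when $z$ is retained for every $m$. Both theorems follow from one formula.

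\begin{theorem}\label{thm:main}
For $m\ge1$ and $0\le a\le m$,
\begin{equation}\label{eq:main}
G_{a,m}(z)=\frac{1}{(zq,q/z,q^2;q^2)_\infty}
\sum_{n\in\ZZ}z^{(m+2)n}q^{2(m+2)n^2+(m-2a)n}\Big(1-(zq^{4n+1})^{a+1}\Big).
\end{equation}
\end{theorem}

The formula itself is not new. Its right side is the normalized Weyl--Kac character \cite{Kac} of the $A_1^{(1)}$-module of highest weight $a\Lambda_0+(m-a)\Lambda_1$, so it is implicit in \cite{AM}. Our contribution is a proof straight from the definition of $\Lambda^{a,m}(n)$, consisting of a reflection of intervals and a cancellation in pairs. It needs no Bailey pairs, hypergeometric transformations, earlier Rogers--Ramanujan type identities or representation theory. It also treats all $a$ and $m$ alike, with no induction on either. The reflection is adapted from Bender and Knuth \cite{BK} and Bousquet-M\'elou and Eriksson \cite{BME}, and the cancellation from Littelmann \cite{Littelmann}. Section~\ref{sec:remarks} says more about these sources.

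The paper is arranged as follows. Section~\ref{sec:prel} fixes definitions and notation. Section~\ref{sec:columns} introduces the reflections, and Section~\ref{sec:bivariate} uses them to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:AM} and~\ref{thm:two} are read off in Section~\ref{sec:special}, and Section~\ref{sec:remarks} contains some closing remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Partition definitions}

A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is \emph{strict} if its nonzero parts are distinct. We write $\ell(\lambda)$ for the number of nonzero parts and $|\lambda|$ for their sum. The \emph{nodes} of $\lambda$ are the pairs $(r,s)$ with $1\le s\le\lambda_r$.

Fix $m\ge1$ and $0\le a\le m$, and put
\[
b:=m-a,\qquad t_1=\cdots=t_a:=0,\qquad t_{a+1}=\cdots=t_m:=1.
\]
As in \cite[Section 3]{CLSXY}, we use the conjugate form of Mathas' description. Thus $\Lambda^{a,m}$ is the set of tuples $\pi=(\pi^{(1)},\ldots,\pi^{(m)})$ of strict partitions satisfying
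\begin{equation}\label{eq:Kleshchev}
\pi^{(i)}_1+t_i\le \ell(\pi^{(i+1)})+t_{i+1}\qquad(1\le i<m),
\end{equation}
and $\Lambda^{a,m}(n)$ consists of those with $|\pi|:=\sum_i|\pi^{(i)}|=n$.

The node $(r,s)$ of $\pi^{(i)}$ has \emph{residue} $(s-r+t_i)\bmod 2$. If $\pi$ has $C_0$ nodes of residue $0$ and $C_1$ nodes of residue $1$, then $\omega(\pi):=C_0-C_1$. Hence
\begin{equation}\label{eq:weight}
z^{\omega(\pi)}q^{|\pi|}=(zq)^{C_0}(q/z)^{C_1}.
\end{equation}

\subsection{Notation}

We write $(x;q)_n:=\prod_{0\le j<n}(1-xq^j)$ for $0\le n\le\infty$, and $(x_1,\ldots,x_r;q)_n:=\prod_i(x_i;q)_n$. The Gaussian polynomial $\left[\begin{smallmatrix}N\\M\end{smallmatrix}\right]$ equals $(q;q)_N/\big((q;q)_M(q;q)_{N-M}\big)$ for $0\le M\le N$ and is zero otherwise. The symbol $\delta_{a,i}$ is the Kronecker delta. Jacobi's triple product identity \cite[Theorem 2.8]{Andrews76} reads
\begin{equation}\label{eq:JTP}
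\sum_{k\in\ZZ}(-1)^kx^kq^{\binom k2}=(x,q/x,q;q)_\infty.
\end{equation}

All series are formal. For $d\in\ZZ$, a substitution $z\mapsto z^{\pm1}q^d$ permutes the monomials $z^\omega q^n$ with $(\omega,n)\in\ZZ^2$. It therefore makes sense in any formal sum of these monomials.

\section{$2$-Restricted multipartitions by columns}\label{sec:columns}

\subsection{Stacked diagrams}

For $1\le i\le m$, let the \emph{staircase} $S_i$ be the array whose row $r\ge1$ has one cell in each column $j\ge r+t_i$. Stack the staircases with their columns aligned, $S_m$ at the top and $S_1$ at the bottom. Column $j\ge 1$ then has $j-t_i$ cells in $S_i$, and $mj-b$ cells in all.

The \emph{diagram} of $\pi$ occupies the first $\pi^{(i)}_r$ cells in row $r$ of $S_i$, for all $i$ and $r$; see Figure~\ref{fig}. The node $(r,s)$ of $\pi^{(i)}$ lands in column $r+s-1+t_i$. So, if $c_j$ is the number of occupied cells in column $j$, then
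\[
C_0=c_1+c_3+c_5+\cdots,\qquad C_1=c_2+c_4+c_6+\cdots.
\]

\begin{figure}[ht]
\[
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
 & &\bullet&\bullet&\bullet&\bullet&\bullet&\circ\\
S_2& & &\bullet&\bullet&\bullet&\circ&\circ\\
 & & & &\circ&\circ&\circ&\circ\\
 & & & & &\ddots& & \\\hline
 &\bullet&\bullet&\bullet&\circ&\circ&\circ&\circ\\
S_1& &\bullet&\circ&\circ&\circ&\circ&\circ\\
 & & &\ddots& & & & \\\hline
c_j&1&3&3&2&2&1&0\\
f_j&2&2&1&0&0&0&0
\end{array}
\]
\caption{The diagram of $\big((3,1),(5,3)\big)\in\Lambda^{1,2}$}\label{fig}
\end{figure}

Call a set of cells \emph{left-justified} if it meets every row in an initial segment, and \emph{top-justified} if it meets every column of the whole stack in an initial segment. Call $S_i$ \emph{full} in column $j$ if it has no vacant cell there. This includes the case $j=t_i=1$, where it has no cell at all.

\begin{lemma}\label{le:justified}
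The diagrams of the members of $\Lambda^{a,m}$ are exactly the finite sets of cells that are both left-justified and top-justified.
\end{lemma}

\begin{proof}
A left-justified set is given by its row lengths $\pi^{(i)}_r$. It is top-justified within $S_i$ exactly when $\pi^{(i)}$ is a strict partition. Suppose this holds for all $i$. Then $\pi^{(i)}$ meets column $j$ if and only if $t_i<j\le\pi_1^{(i)}+t_i$. Also, $S_{i+1}$ is full in column $j$ if and only if $j\le\ell(\pi^{(i+1)})+t_{i+1}$. As $t_i\le t_{i+1}$, condition \eqref{eq:Kleshchev} says that $S_{i+1}$ is full in every column that meets $\pi^{(i)}$. This is top-justification of the whole stack, because the staircases with no cell in column $1$ are the topmost ones.
\end{proof}

A top-justified set is determined by its column lengths $c_j$. Let $f_j$ be the number of staircases that are full in column $j$. This number depends only on $j$ and $c_j$. We note that
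\begin{equation}\label{eq:f}
f_1=b+c_1,\qquad\text{and}\qquad f_j=0\quad\text{if $j\ge2$ and $c_j=0$}.
\end{equation}
Set $c_0:=0$ and $f_0:=a$, and define
\[
L_j:=c_{j+1}-f_{j+1},\qquad U_j:=c_{j-1}+f_{j-1}\qquad(j\ge1).
\]

\begin{lemma}\label{le:interval}
Fix all the even columns, or all the odd columns, of a diagram. The diagrams with these fixed columns are obtained by choosing each of the remaining lengths $c_j$ independently in the interval $L_j\le c_j\le U_j$.
\end{lemma}

\begin{proof}
Column $j+1$ consists of the right neighbors of the cells of column $j$, together with one \emph{extra} cell at the bottom of each staircase. A top-justified set is left-justified if and only if, for every $j\ge1$, no vacant cell of column $j$ has an occupied right neighbor. We express this condition on columns $j$ and $j+1$ in two ways.

First, an extra cell is occupied exactly when its staircase is full in column $j+1$. So the occupied cells of column $j+1$ that are not extra are the right neighbors of the top $c_{j+1}-f_{j+1}$ cells of column $j$. The condition is therefore $c_j\ge L_j$.

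Second, consider the cells of column $j+1$ that lie above the right neighbor of the first vacant cell of column $j$. (If there is no vacant cell, consider all of column $j+1$.) They are the $c_j$ right neighbors of occupied cells, together with the $f_j$ extra cells of the staircases that are full in column $j$. The condition is therefore also $c_{j+1}\le U_{j+1}$.

These descriptions show that $L_j\ge0$ and $U_j\le mj-b$, and $U_1=a$ is the number of cells in column $1$. So every integer in $[L_j,U_j]$ is a possible column length. No condition involves two columns of the same parity, and $L_j=U_j=0$ for large $j$. The claim now follows from Lemma~\ref{le:justified}.
\end{proof}

\subsection{Reflections}

Abbreviate $G_{a,m}$ to $G$, and split it as
\begin{equation}\label{eq:split}
G(z)=1+O(z)+E(z).
\end{equation}
Here $1$ counts the empty diagram, while $O$ and $E$ count the diagrams whose last nonempty column is odd and even, respectively.

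\begin{lemma}\label{le:reflect}
We have
\begin{align}
G(z)&=(zq)^{a}\,G\big(1/(zq^2)\big), & O(z)&=(zq)^{a+1}\,O\big(1/(zq^2)\big),\label{eq:odd}\\
G(z)&=(q/z)^{b}\,G(q^2/z), & E(z)&=(q/z)^{b+1}\,E(q^2/z).\label{eq:even}
\end{align}
\end{lemma}

\begin{proof}
Fix the even columns, and replace $c_j$ by $L_j+U_j-c_j$ for every odd $j$. By Lemma~\ref{le:interval}, this is an involution on $\Lambda^{a,m}$. The numbers $f_2,f_4,\ldots$ cancel in the sum
\[
\sum_{j\text{ odd}}(L_j+U_j)=(c_0+f_0)+2c_2+2c_4+\cdots=a+2C_1.
\]
Hence the involution keeps $C_1$ and sends $C_0$ to $a+2C_1-C_0$. It sends the weight \eqref{eq:weight} to $(zq)^a(zq)^{-C_0}(zq^3)^{C_1}$, which gives the first equation in \eqref{eq:odd}.

With the even columns still fixed, let $N$ be the least odd number such that all even columns to its right are empty. By \eqref{eq:f}, we have $L_N=0$, and $U_j=0$ for odd $j>N$. So a diagram is counted by $O$ exactly when $c_N\ge1$. Restricting to these diagrams only changes the interval for $c_N$ from $[0,U_N]$ to $[1,U_N]$. Reflecting in the new intervals sends $C_0$ to $a+1+2C_1-C_0$, which gives the second equation in \eqref{eq:odd}.

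Now fix the odd columns instead. By \eqref{eq:f},
\[
\sum_{j\ge 2\text{ even}}(L_j+U_j)=(c_1+f_1)+2c_3+2c_5+\cdots=b+2C_0.
\]
So the reflection of the even columns sends the weight to $(q/z)^b(q^3/z)^{C_0}(q/z)^{-C_1}$. Let $N\ge2$ be the least even number such that all odd columns to its right are empty. As before, $L_N=0$, and a diagram is counted by $E$ exactly when $c_N\ge1$. This restriction replaces $b$ by $b+1$, and both equations in \eqref{eq:even} follow.
\end{proof}

\begin{example*}
In Figure~\ref{fig}, the intervals for $c_1,c_3,c_5,c_7$ are $[1,1]$, $[2,5]$, $[1,2]$, $[0,1]$. Reflecting the odd columns gives the lengths $(1,3,4,2,1,1,1)$, that is, the bipartition $\big((3,2),(6,2)\big)$. Here $C_1=6$, and $C_0$ changes from $6$ to $1+12-6=7$.
\end{example*}

\section{The bivariate generating function for $\Lambda^{a,m}$}\label{sec:bivariate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
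We apply the two reflections alternately. For $k\in\ZZ$, define monomials $z_k$ and $u_k$ by $u_0:=1$ and
\[
z_k:=\begin{cases}zq^{2k},&k\text{ even},\\ 1/(zq^{2k}),&k\text{ odd},\end{cases}
\qquad\qquad
\frac{u_{k+1}}{u_k}:=\begin{cases}(zq^{2k+1})^{a+1},&k\text{ even},\\ (zq^{2k+1})^{b+1},&k\text{ odd}.\end{cases}
\]
Explicitly,
\begin{equation}\label{eq:u}
u_{2n}=z^{(m+2)n}q^{2(m+2)n^2+(m-2a)n},\qquad u_{2n+1}=(zq^{4n+1})^{a+1}u_{2n}.
\end{equation}

For even $k$, we have $1/(z_kq^2)=z_{k+1}$ and $z_kq=zq^{2k+1}$. For odd $k$, we have $q^2/z_k=z_{k+1}$ and $q/z_k=zq^{2k+1}$. Substituting $z_k$ for $z$ in \eqref{eq:odd} when $k$ is even, and in \eqref{eq:even} when $k$ is odd, we obtain
\begin{align}
u_{k+1}G(z_{k+1})&=zq^{2k+1}\,u_kG(z_k)&&\text{for all $k$},\label{eq:Gk}\\
u_{k+1}O(z_{k+1})&=u_kO(z_k)&&\text{for even $k$},\label{eq:Ok}\\
u_{k+1}E(z_{k+1})&=u_kE(z_k)&&\text{for odd $k$}.\label{eq:Ek}
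\end{align}
By \eqref{eq:Gk}, $u_kG(z_k)=z^kq^{k^2}G(z)$ for all $k\in\ZZ$. In view of \eqref{eq:split}, this says that
\[
z^kq^{k^2}G(z)=u_k+u_kO(z_k)+u_kE(z_k).
\]
The three terms on the right have nonnegative coefficients. So each lies in $q^{k^2}\ZZ[z,z^{-1}][[q]]$, as the left side does. We may therefore multiply by $(-1)^k$ and sum each term over $k\in\ZZ$. The terms with $O$ cancel in pairs by \eqref{eq:Ok}, and those with $E$ cancel in pairs by \eqref{eq:Ek}. What remains is
\begin{equation}\label{eq:final}
G(z)\sum_{k\in\ZZ}(-1)^kz^kq^{k^2}=\sum_{k\in\ZZ}(-1)^ku_k.
\end{equation}
By \eqref{eq:JTP} and \eqref{eq:u}, this is \eqref{eq:main}.
\end{proof}

\section{The product formulas}\label{sec:special}

\subsection{Proof of Theorem~\ref{thm:AM}}

Set $z=1$ in \eqref{eq:final}. The sum on the left becomes $(q,q,q^2;q^2)_\infty=(q;q)_\infty(q;q^2)_\infty$. By \eqref{eq:u}, $u_k$ becomes $q^{(m+2)\binom j2+(a+1)j}$, where $j=-k$ for even $k$ and $j=k$ for odd $k$. So the sum on the right becomes
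\[
\sum_{j\in\ZZ}(-1)^jq^{(m+2)\binom j2+(a+1)j}=(q^{a+1},q^{m+1-a},q^{m+2};q^{m+2})_\infty
\]
by \eqref{eq:JTP}. Hence $G(1)$ is the product \eqref{eq:product}.

For \eqref{eq:multisum}, fix $N_i=\ell(\pi^{(i)})$ for all $i$. Condition \eqref{eq:Kleshchev} says that the parts of $\pi^{(i)}$ are at most $N_{i+1}+\delta_{a,i}$ for $i<m$. Subtracting $(N_i,\ldots,2,1)$ from $\pi^{(i)}$ leaves an ordinary partition with at most $N_i$ parts, which for $i<m$ are at most $N_{i+1}+\delta_{a,i}-N_i$. These partitions are generated by $1/(q;q)_{N_m}$ when $i=m$, and by the $i$-th Gaussian polynomial in \eqref{eq:multisum} when $i<m$ \cite[Theorem 3.1]{Andrews76}. This proves \eqref{eq:multisum}. Reversing the order of the $N_i$ gives the form in \cite[Theorem 5.2]{CLSXY}. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

For $a=b=1$ we have $u_k=z^{2k}q^{2k^2}$. So \eqref{eq:final} and \eqref{eq:JTP} give
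\[
G_{1,2}(z)=\frac{(z^2q^2,q^2/z^2,q^4;q^4)_\infty}{(zq,q/z,q^2;q^2)_\infty}=(-zq,-q/z,-q^2;q^2)_\infty,
\]
which is \eqref{eq:12}.

For $a=2$ and $b=0$, write $G(z)=\sum_\omega A_\omega(q)z^\omega$. Lemma~\ref{le:reflect} gives $G(z)=z^2q^2G(zq^4)$, that is, $A_{\omega+2}=q^{4\omega+2}A_\omega$. Hence $A_\omega=q^{\omega^2-\omega}A_0$ for even $\omega$, and $A_\omega=q^{\omega^2-\omega}A_1$ for odd $\omega$.

The map $\omega\mapsto1-\omega$ shows that $q^{\omega^2-\omega}$ has the same sum over even $\omega$ as over odd $\omega$. By \eqref{eq:JTP}, this common sum is $(-q^2,-q^2,q^2;q^2)_\infty$. Theorem~\ref{thm:AM} now gives
\[
(A_0+A_1)\,(-q^2,-q^2,q^2;q^2)_\infty=G(1)=\frac{(q^4;q^4)_\infty}{(q;q)_\infty}=(-q,-q^2,-q^2;q^2)_\infty,
\]
so $A_0+A_1=(-q;q^2)_\infty/(q^2;q^2)_\infty$. Since $\omega(\pi)\equiv|\pi|\pmod 2$, the series $A_0$ and $A_1$ are the even and odd parts of this quotient. Therefore
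\[
A_\omega=q^{\omega^2-\omega}\,\frac{(-q;q^2)_\infty+(-1)^\omega(q;q^2)_\infty}{2(q^2;q^2)_\infty}.
\]
Multiplying by $z^\omega$ and summing by \eqref{eq:JTP} yields \eqref{eq:22}. \qed

\section{Concluding Remarks}\label{sec:remarks}

When $a=m$, we have $f_j=\lfloor c_j/j\rfloor$, and the conditions of Lemma~\ref{le:interval} become
\[
m\ge\frac{c_1}{1}\ge\frac{c_2}{2}\ge\frac{c_3}{3}\ge\cdots\ge0.
\]
The column lengths are then the anti-lecture hall compositions of Corteel and Savage \cite{CS} with first entry at most $m$. In this case \eqref{eq:product} is equivalent to a theorem of Chen, Sang and Shi \cite{CSS}. Inequalities of the same kind describe the crystals of $A_1^{(1)}$ in Nakashima's polyhedral realization \cite{Nakashima}.

Reflecting entries within the intervals allowed by their neighbors is the mechanism of the Bender--Knuth involutions \cite{BK}. Bousquet-M\'elou and Eriksson \cite{BME} applied it to alternate parts in their proof of the lecture hall theorem. The shift from $a$ to $a+1$ in Lemma~\ref{le:reflect} is an elementary counterpart of the string property of Demazure crystals \cite{Kashiwara}. The sum over $k$ in Section~\ref{sec:bivariate} is an alternating sum over the affine Weyl group, and its cancellation follows the pattern of Littelmann's proof of the character formula \cite{Littelmann}; see also Stembridge \cite{Stembridge}. These works suggested the argument, but none of their results is used in it.

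Finally, our claim of simplicity is made against the proofs of Theorems~\ref{thm:AM} and~\ref{thm:two} in \cite{AM,CLSXY,KL,DJ}. Of \cite{LSSY,Chern,SXY} we have seen only excerpts. The methods of \cite{KL} and \cite{DJ} also yield other families of identities, which we do not treat.

\begin{thebibliography}{99}

\bibitem{Andrews76} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{Andrews10} G. E. Andrews, Parity in partition identities, \emph{Ramanujan J.} \textbf{23} (2010), 45--90.

\bibitem{Ariki} S. Ariki, On the decomposition numbers of the Hecke algebra of $G(m,1,n)$, \emph{J. Math. Kyoto Univ.} \textbf{36} (1996), 789--808.

\bibitem{AK} S. Ariki and K. Koike, A Hecke algebra of $(\ZZ/r\ZZ)\wr\mathfrak{S}_n$ and construction of its irreducible representations, \emph{Adv. Math.} \textbf{106} (1994), 216--243.

\bibitem{AM} S. Ariki and A. Mathas, The number of simple modules of the Hecke algebras of type $G(r,1,n)$, \emph{Math. Z.} \textbf{233} (2000), 601--623.

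\bibitem{BK} E. A. Bender and D. E. Knuth, Enumeration of plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 40--54.

\bibitem{BME} M. Bousquet-M\'elou and K. Eriksson, Lecture hall partitions, \emph{Ramanujan J.} \textbf{1} (1997), 101--111.

\bibitem{BM} M. Brou\'e and G. Malle, Zyklotomische Heckealgebren, \emph{Ast\'erisque} \textbf{212} (1993), 119--189.

\bibitem{CSS} W. Y. C. Chen, D. D. M. Sang and D. Y. H. Shi, Anti-lecture hall compositions and overpartitions, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1451--1464.

\bibitem{Chern} S. Chern, Finite Kleshchev bipartitions and $q$-trinomial coefficients, arXiv:2606.01337.

\bibitem{CLSXY} S. Chern, Z. Li, D. Stanton, T. Xue and A. J. Yee, The Ariki--Koike algebras and Rogers--Ramanujan type partitions, \emph{J. Algebraic Combin.} \textbf{60} (2024), 491--540; arXiv:2209.07713.

\bibitem{CS} S. Corteel and C. D. Savage, Anti-lecture hall compositions, \emph{Discrete Math.} \textbf{263} (2003), 275--280.

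\bibitem{DJ} J. Dousse and J. Jang, Andrews--Gordon type identities with parity restrictions through particle motion, arXiv:2603.05300.

\bibitem{Kac} V. G. Kac, \emph{Infinite-Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{KL} S. Kanade and J. Lovejoy, Bailey pairs and an identity of Chern--Li--Stanton--Xue--Yee, \emph{SIGMA} \textbf{21} (2025), Paper 021.

\bibitem{Kashiwara} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} \textbf{71} (1993), 839--858.

\bibitem{KY} S. Kim and A. J. Yee, The Rogers--Ramanujan--Gordon identities, the generalized G\"ollnitz--Gordon identities, and parity questions, \emph{J. Combin. Theory Ser. A} \textbf{120} (2013), 1038--1056.

\bibitem{LSSY} R. Li, S. Seo, D. Stanton and A. J. Yee, The Ariki--Koike algebras and $q$-Appell functions, preprint.

\bibitem{Littelmann} P. Littelmann, Paths and root operators in representation theory, \emph{Ann. of Math. (2)} \textbf{142} (1995), 499--525.

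\bibitem{LM} S. Lyle and A. Mathas, Blocks of cyclotomic Hecke algebras, \emph{Adv. Math.} \textbf{216} (2007), 854--878.

\bibitem{Mathas} A. Mathas, Simple modules of Ariki--Koike algebras, in \emph{Group Representations: Cohomology, Group Actions and Topology}, Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., Providence, RI, 1998, 383--396.

\bibitem{Nakashima} T. Nakashima, Polyhedral realizations of crystal bases for integrable highest weight modules, \emph{J. Algebra} \textbf{219} (1999), 571--597.

\bibitem{SXY} D. Stanton, T. Xue and A. J. Yee, String functions and cyclotomic Hecke algebras, arXiv:2610.22669.

\bibitem{Stembridge} J. R. Stembridge, A concise proof of the Littlewood--Richardson rule, \emph{Electron. J. Combin.} \textbf{9} (2002), Note 5.

\end{thebibliography}

\end{document}
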